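\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Ext}{\mathsf D^\star}
\newcommand{\Conc}{\mathsf Q}
\newcommand{\dimM}{\overline{\dim}_{\mathrm M}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The dimension of optimal transport plans]{On the Dimension of an Optimal Transport Plan:\\[0.1em]
\small convex costs without nondegeneracy}
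\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large an optimal transport plan in $\R^n\times\R^n$ can be when the cost is $h(y-x)$ for a convex function $h$. Unless $h$ is affine on an open set, the support has Minkowski dimension at most $2n-1$, and the underlying covering estimate does not depend on $h$. The value $2n-1$ is attained by a $C^\infty$, strictly convex cost whose optimal map is nowhere approximately differentiable. Hence strict convexity cannot replace nondegeneracy in the rectifiability theorem of McCann, Pass, and Warren. We also obtain sharp bounds for Monge's problem with a strictly convex norm and for a range of uniformly convex costs, and we show that the twist condition alone permits the full dimension $2n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$, a convex function $h\colon\R^n\to\R$, and compactly supported probability measures $\mu,\nu$ on $\R^n$. A \emph{plan} is a probability measure $\gamma$ on $\R^n\times\R^n$ with marginals $\mu$ and $\nu$. It is \emph{optimal for $h$} if it minimizes
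\[
\int h(y-x)\ud\gamma(x,y)
\]
among all such plans. This paper concerns the \emph{dimension} of optimal plans.

For $h(v)=|v|^2$, the support of an optimal plan is a monotone set, and so lies in an $n$-dimensional Lipschitz manifold~\cite{Min62,AlbAmb99}. This holds for all marginals, and it is one route to the almost everywhere differentiability of the optimal map and to the Monge--Amp\`ere equation.

The existence theory requires much less than a quadratic cost. By work of Caffarelli~\cite{Caf96} and Gangbo--McCann~\cite{GanMcC96}, if $h$ is strictly convex and $\mu$ is absolutely continuous, then the optimal plan is unique and is induced by a map. The known structure theorems, however, all ask for more than strict convexity. Differentiability of the optimal map, classical or approximate, has been proved under second-order hypotheses on $h$; see~\cite{Cor04}, \cite[Section~6.2]{AGS08}, and, for related results,~\cite{GutMon22}. McCann, Pass, and Warren~\cite{MPW12} proved that the support lies in an $n$-dimensional Lipschitz manifold near every point where the cost is $C^2$ and \emph{nondegenerate}, which here means $\det D^2h\neq0$. Pass~\cite{Pas12} obtained the local bound $2n-k$ where the Hessian has rank at least $k$.

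These results do not cover a general strictly convex $h$. Such a function need not be $C^2$, and even if it is $C^\infty$, its Hessian can vanish on a set of positive measure. This leaves a basic question: \emph{is the optimal plan for a strictly convex cost always $n$-dimensional, and if not, how large can its dimension be?} We have not seen it stated as a formal conjecture, but to our knowledge no value between $n$ and $2n$ had been ruled out. We show that the answer is $2n-1$.

\subsection{The extremal problem for convex costs}

Let $N(E,r)$ be the least number of sets of diameter at most $r$ that cover $E$. Write $\dim_{\mathrm H}$ and $\dimM$ for the Hausdorff and upper Minkowski dimensions. For a plan $\gamma$, put
\[
\dim\gamma=\inf\{\dim_{\mathrm H}E:\gamma(E)>0\},\qquad
\Conc_\gamma(r)=\sup\{\gamma(E):\diam E\leq r\},
\]
where $E$ ranges over Borel sets. Then
\begin{equation}\label{eq:three-dimensions}
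\dim\gamma\leq\dim_{\mathrm H}\spt\gamma\leq\dimM\spt\gamma .
\end{equation}
Given a class $\mathcal H$ of convex functions on $\R^n$, we consider
\[
\Ext(\mathcal H)=\sup\big\{\dimM\spt\gamma:\gamma\text{ is optimal for some }h\in\mathcal H\big\}.
\]
Our lower bounds are proved for $\dim\gamma$, so the values of $\Ext$ found below are the same for all three quantities in~\eqref{eq:three-dimensions}. Our upper bounds use only the following property of the support.

\begin{definition}[Monotone sets]
A set $\Gamma\subset\R^n\times\R^n$ is \emph{$h$-monotone} if
\[
h(y-x)+h(y'-x')\leq h(y-x')+h(y'-x)
\]
for all $(x,y),(x',y')\in\Gamma$.
\end{definition}

Call $h$ \emph{nowhere affine} if it is not affine on any nonempty open set. Examples include strictly convex functions, strictly convex norms, and the power $\|\cdot\|^p$ of an arbitrary norm when $p>1$. Throughout, $C_n$ denotes a constant depending only on $n$, and $\lesssim$ hides constants independent of the scale $r$.

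\begin{theorem}[Covering bound for convex costs]\label{thm:upper}
Let $h\colon\R^n\to\R$ be convex and nowhere affine, and let $\Gamma$ be an $h$-monotone set contained in a ball of radius $R$. Then
\[
N(\Gamma,r)\leq C_n\Big(\frac Rr\Big)^{2n-1},\qquad\text{for }0<r\leq R.
\]
If $h$ is strictly convex, then in addition $r^{2n-1}N(\Gamma,r)\to0$ as $r\to0$.
\end{theorem}

The hypothesis on $h$ is necessary. If $h$ is affine on $B(v,2\delta)$, then every plan between measures on $B(0,\delta)$ and $B(v,\delta)$ is optimal, including a product of uniform measures, which has dimension $2n$.

Since $N(\spt\gamma,r)\geq1/\Conc_\gamma(r)$, the next result shows that the exponent $2n-1$ is sharp, and that the convergence in Theorem~\ref{thm:upper} can be arbitrarily slow.

\begin{theorem}[Extremal plans for smooth, strictly convex costs]\label{thm:lower}
Let $\Lambda\colon(0,1]\to[1,\infty)$ satisfy $\Lambda(r)\to\infty$ as $r\to0$. There are a strictly convex $h\in C^\infty(\R^n)$ and a homeomorphism $T$ of $\R^n$ with the following properties.
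\begin{enumerate}[label=(\roman*)]
\item The optimal plan $\gamma$ between the uniform measures on $[0,1]^n$ and on $T([0,1]^n)$ is unique, and is induced by $T$.
\item $\Conc_\gamma(r)\leq C_n\,\Lambda(r)\,r^{2n-1}$ for $0<r\leq1$.
\item $\dim\gamma=2n-1$, and $T$ is approximately differentiable at no point of $[0,1]^n$.
\end{enumerate}
\end{theorem}

Taken together, the two theorems give
\[
\Ext(\text{smooth and strictly convex})=\Ext(\text{nowhere affine})=2n-1.
\]
On the flat torus, both marginals in Theorem~\ref{thm:lower} can be given smooth, positive densities (Remark~\ref{rem:torus}). On the other hand, $h$ cannot be made real analytic (Remark~\ref{rem:analytic}).

\begin{remark}[Comparison with~\cite{MPW12,Pas12}]
The number $2n-1$ already appears in these papers, under additional hypotheses. For $C^2$ costs, Pass's theorem yields it near points where $D^2h\neq0$. In~\cite[Section~3]{MPW12} it arises when $\det D^2h$ has nonzero gradient on its zero set. Both arguments linearize the cost. Theorem~\ref{thm:upper} uses no derivatives, is uniform in $h$, and applies on the set where $D^2h=0$.
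\end{remark}

\subsection{Uniformly convex costs and Monge's problem}

We next quantify strict convexity. Denote the second difference of $h$ by
\[
\Delta_h(w,b)=h(w+b)+h(w-b)-2h(w).
\]
For $p\geq2$, let $\mathcal H_p$ consist of the convex functions $h$ such that for each bounded $W\subset\R^n$ there are $c_1,c_2>0$ with
\begin{equation}\label{eq:power-type}
c_1|b|^p\leq\Delta_h(w,b)\leq c_2|b|^2,\qquad\text{for }w\in W,\ |b|\leq1 .
\end{equation}
These are the smoothness and convexity bounds satisfied by $h(v)=|v|^p$.

\begin{theorem}[Costs of power type]\label{thm:power}
For every $p\geq2$,
\[
\Ext(\mathcal H_p)\leq 2n-1-\frac{2(n-1)}p .
\]
If $p\geq2(n-1)$, then equality holds and the supremum is attained.
\end{theorem}

In the plane, this gives $\Ext(\mathcal H_p)=3-2/p$ for all $p\geq2$. We do not determine the exact value when $n\geq3$ and $2<p<2(n-1)$.

Finally, consider Monge's problem, in which $h$ is a norm. For the Euclidean norm, optimal plans have dimension at most $n+1$; see Ng~\cite{Ng26}. For uniformly smooth and uniformly convex norms, the direction of transport is a countably Lipschitz function of position, a fact used in the construction of optimal maps in~\cite{CFM02}. Neither statement survives for smooth, strictly convex norms.

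\begin{theorem}[Strictly convex norms]\label{thm:monge}
Let $n\geq3$. Then
\[
\Ext(\text{strictly convex norms})=2n-1 .
\]
The supremum is attained by a norm which is $C^\infty$ away from the origin and a plan $\gamma$ whose marginals have bounded densities. For this plan, $\dim\gamma=2n-1$, and the direction of transport is not Lipschitz on any set of positive $\mu$-measure.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:prelim} introduces midpoint coordinates and the rough functions used in our examples. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:remarks} treats the torus, analytic costs, $L^\infty$ transport, and twisted costs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monotone sets in midpoint coordinates}

For a continuous cost and compactly supported marginals, the support of an optimal plan is cyclically monotone~\cite[Theorem~2.3]{GanMcC96}. In particular, if $\gamma$ is optimal for $h$, then $\spt\gamma$ is $h$-monotone.

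As in Minty's argument~\cite{Min62}, we describe $(x,y)$ by its midpoint and its displacement,
\[
m=\frac{x+y}2,\qquad v=y-x .
\]
Given two points, put $w=(v+v')/2$ and $b=m-m'$. Then $y-x'=w+b$ and $y'-x=w-b$, so $h$-monotonicity reads
\begin{equation}\label{eq:midpoint}
h(v)+h(v')\leq h\Big(\frac{v+v'}2+b\Big)+h\Big(\frac{v+v'}2-b\Big).
\end{equation}
This inequality is unchanged when a linear function is subtracted from $h$.

\subsection{Functions whose graphs are spread out}

Lower bounds on dimension will come from the mass distribution principle~\cite[Chapter~4]{Fal14}, in the form
\begin{equation}\label{eq:mass}
\Conc_\gamma(r)\lesssim r^\alpha\log^2(\e/r)\ \text{ for }0<r\leq1
\quad\Longrightarrow\quad\dim\gamma\geq\alpha .
\end{equation}
For a continuous $f\colon\R\to\R^d$, define
\[
q_f(r)=\sup_{I,Q}\ \Leb\{s\in I\cap[0,1]:f(s)\in Q\},
\]
where $I$ ranges over intervals of length $r$ and $Q$ over cubes of side $r$. All cubes in this paper are axis-parallel.

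\begin{lemma}\label{lem:rough}
Let $d\geq1$. In each of the following cases there is a continuous $f\colon\R\to[0,1]^d$, constant on $(-\infty,0]$ and on $[1,\infty)$, with the stated properties for all $0<r\leq1$.
\begin{enumerate}[label=(\roman*)]
\item\label{item:slow} For $\Lambda$ as in Theorem~\ref{thm:lower}: $q_f(r)\leq6\Lambda(r)\,r^{d+1}$.
\item\label{item:holder} For $\beta\in(0,1]$: $q_f(r)\leq6\,r^{d+1-\beta}$, and $f$ is $(\beta/d)$-H\"older.
\end{enumerate}
\end{lemma}

The proof composes a zigzag function, of the self-affine type studied by K\^ono~\cite{Kon86}, with a Peano curve. We use the fact that there is a $(1/d)$-H\"older map $P_d\colon[0,1]\to[0,1]^d$ carrying Lebesgue measure to Lebesgue measure~\cite{Mil80}.

\begin{proof}
Let $M_1,M_2,\dots$ be odd positive integers, and put $\ell_0=1$ and $\ell_k=\ell_{k-1}/(2M_k)$. The intervals $[j\ell_k,(j+1)\ell_k]\subset[0,1]$ are said to have level $k$. We define continuous functions $u_k$ mapping each interval of level $k$ affinely onto a dyadic interval of length $2^{-k}$.

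Start with $u_0(s)=s$. Suppose that $u_{k-1}$ runs from $a$ to $a'$ on an interval of level $k-1$, which consists of $2M_k$ intervals of level $k$. On the first $M_k$ of these, let $u_k$ run back and forth between $a$ and $(a+a')/2$. On the remaining $M_k$, let it run back and forth between $(a+a')/2$ and $a'$. Since $M_k$ is odd, $u_k$ is continuous and has the same endpoint values as $u_{k-1}$.

As $|u_k-u_{k-1}|\leq2^{1-k}$, the sequence converges uniformly to a function $u$. Let $J$ have level $k$. Every $u_j$ with $j\geq k$ maps $J$ into $u_k(J)$ and carries the uniform measure on $J$ to the uniform measure on $u_k(J)$. The same is then true of $u$. Set $f=P_d\circ u$, extended by constants outside $[0,1]$.

Suppose $\ell_{k+1}<r\leq\ell_k$. A subinterval of $[0,1]$ of length at most $r$ is covered by intervals of level $k+1$ of total length at most $3r$, and also by at most two adjacent intervals of level $k$. Therefore,
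\begin{equation}\label{eq:zigzag}
q_f(r)\leq3r\cdot2^{k+1}r^d,\qquad
|u(s)-u(t)|\leq2^{1-k}\ \text{ if }|s-t|\leq r .
\end{equation}

For~\ref{item:slow}, choose $M_k$ so large that $\Lambda\geq2^k$ on $(0,\ell_k]$, and apply~\eqref{eq:zigzag}.

For~\ref{item:holder}, let $M_k$ be the least odd positive integer for which $\ell_k\leq2^{-k/\beta}$. Then $\ell_k\geq\frac132^{-k/\beta}$. Indeed, for $M_k\geq3$ this follows from minimality and $M_k\leq3(M_k-2)$; for $M_k=1$ it follows by induction, because $\beta\leq1$. In~\eqref{eq:zigzag} we now have $2^k\leq r^{-\beta}$ and $2^{1-k}\leq4(3r)^\beta$. This gives the bound on $q_f$ and shows that $u$ is $\beta$-H\"older.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:upper}

The plan of the proof is to fix the midpoint up to an error $r$, and to show that the possible displacements are then no more numerous, at scale $r$, than the points of a hypersurface. We cannot name a direction in which they are confined, since $h$ may be arbitrarily anisotropic, in a way that changes with the location and the scale. Instead, we show that they cannot extend in all $n$ coordinate directions at once.

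\subsection{A forbidden configuration}

Say that $V\subset\R^n$ is \emph{$r$-admissible} if for all $v,v'\in V$, inequality~\eqref{eq:midpoint} holds for some $b$ with $\|b\|_\infty\leq r$.

\begin{definition}[Crosses]
Points $v_1^\pm,\dots,v_n^\pm\in\R^n$ form a \emph{cross centered at $z$} if there are $s_i,t_i\geq5n$ such that, for every $i$,
\[
\|v_i^+-(z+s_ie_i)\|_\infty\leq\tfrac12,\qquad
\|v_i^--(z-t_ie_i)\|_\infty\leq\tfrac12 .
\]
\end{definition}

\begin{lemma}\label{lem:cross}
If $h$ is convex and nowhere affine, then a $1$-admissible set contains no cross.
\end{lemma}

\begin{proof}
Suppose that it contains one. After translating the set and $h$, we may assume $z=0$. Let $K$ be the convex hull of the $2n$ points $v_j^\pm$, and put $w_i=(v_i^++v_i^-)/2$. We first check that
\begin{equation}\label{eq:deep}
w_i+[-\tfrac32,\tfrac32]^n\subset K,\qquad\text{for every }i .
\end{equation}
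Let $K_0$ be the convex hull of the points $s_je_j$ and $-t_je_j$. It contains $(s_i-t_i)e_i$ as well as every $\pm5ne_j$. Also $\|w_i-\frac12(s_i-t_i)e_i\|_\infty\leq\frac12$. Hence, for $\xi\in\R^n$,
\begin{align*}
\max_{v\in K}\langle\xi,v\rangle
&\geq\max_{v\in K_0}\langle\xi,v\rangle-\tfrac12\|\xi\|_1\\
&\geq\tfrac12\langle\xi,(s_i-t_i)e_i\rangle+\tfrac{5n}2\|\xi\|_\infty-\tfrac12\|\xi\|_1
\geq\langle\xi,w_i\rangle+\tfrac32\|\xi\|_1 .
\end{align*}
This comparison of support functions is~\eqref{eq:deep}.

The matrix with columns $v_i^+-v_i^-$ has diagonal entries at least $10n-1$, and its other entries have absolute value at most $1$. It is therefore invertible. Consequently, there is a linear function $\lambda$ such that $g=h-\lambda$ satisfies
\[
g(v_i^+)=g(v_i^-),\qquad\text{for every }i .
\]
Choose the index $i$ for which this common value is largest. By convexity, that value is $\max_Kg$. Admissibility provides $b$ with $\|b\|_\infty\leq1$ and
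\[
2\max_Kg=g(v_i^+)+g(v_i^-)\leq g(w_i+b)+g(w_i-b).
\]
By~\eqref{eq:deep}, both $w_i\pm b$ are interior points of $K$. Thus the convex function $g$ attains its maximum over $K$ at an interior point, and so it is constant on $K$. Then $h$ is affine on $K$, a contradiction.
\end{proof}

We convert this into a count by deleting the extreme points of each line, a familiar device for matrices with a forbidden pattern; see, for instance,~\cite{FurHaj92}.

\begin{proposition}\label{prop:count}
Let $h$ be convex and nowhere affine. An $r$-admissible set $V$ contained in a cube of side $L$ can be covered by $10n^2(L/r+2)^{n-1}$ cubes of side $r$.
\end{proposition}

\begin{proof}
Replacing $h$ by $h(r\,\cdot)$ and $V$ by $V/r$, we may assume $r=1$. Let $A$ be the set of $z\in\Z^n$ such that $z+[-\frac12,\frac12]^n$ meets $V$. At most $n(L+2)^{n-1}$ axis-parallel lines meet $A$. On each of them, mark the first $5n$ and the last $5n$ points of $A$, or all of them if there are fewer.

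If some $z\in A$ were unmarked, then for every $i$ there would be $s_i,t_i\geq5n$ with $z+s_ie_i\in A$ and $z-t_ie_i\in A$. Choosing a point of $V$ in each of the corresponding cubes would produce a cross, contrary to Lemma~\ref{lem:cross}. Hence every point is marked, and $\#A\leq10n\cdot n(L+2)^{n-1}$.
\end{proof}

\subsection{Covering monotone sets}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Define
\[
\omega(r)=\sup\big\{\|v-v'\|_\infty:\|m-m'\|_\infty\leq r\big\},
\]
where the supremum is over pairs of points of $\Gamma$. Cover the midpoints of $\Gamma$ by at most $(2R/r+1)^n$ cubes of side $r$. For each cube, consider the displacements of those points of $\Gamma$ whose midpoint lies in it. By~\eqref{eq:midpoint}, they form an $r$-admissible set, and this set lies in a cube of side $\omega(r)$. Since $(x,y)\mapsto(m,v)$ is a fixed linear isomorphism, Proposition~\ref{prop:count} gives
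\begin{equation}\label{eq:master}
N(\Gamma,r)\leq C_n\Big(\frac Rr\Big)^n\Big(1+\frac{\omega(r)}r\Big)^{n-1},
\qquad\text{for }0<r\leq R .
\end{equation}
The first claim follows from $\omega(r)\leq4R$.

For the second, it suffices by~\eqref{eq:master} to show that $\omega(r)\to0$. Otherwise, by compactness and the continuity of $h$, inequality~\eqref{eq:midpoint} would hold for some $v\neq v'$ with $b=0$. This is impossible if $h$ is strictly convex.
\end{proof}

A strictly convex norm is nowhere affine, since its level sets contain no segment. Thus Theorem~\ref{thm:upper} contains the upper bound in Theorem~\ref{thm:monge}. For costs of power type, we combine~\eqref{eq:master} with a standard shortening estimate (compare~\cite[Chapter~8]{Vil09}).

\begin{proof}[Proof of Theorem~\ref{thm:power} (upper bound)]
Let $h\in\mathcal H_p$ and let $\Gamma$ be bounded and $h$-monotone. Take $c_1,c_2$ from~\eqref{eq:power-type}, with $W$ the convex hull of the displacements of $\Gamma$. Consider two points of $\Gamma$ with $\|m-m'\|_\infty\leq r$, and put $w=(v+v')/2$ and $a=(v-v')/2$. For $r$ small enough,~\eqref{eq:midpoint} yields
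\[
\Delta_h(w,a)\leq\Delta_h(w,m-m')\leq c_2nr^2<c_1 .
\]
The function $t\mapsto\Delta_h(w,ta)$ is even and convex, hence nondecreasing for $t\geq0$. By~\eqref{eq:power-type}, this forces $|a|<1$, and then $c_1|a|^p\leq c_2nr^2$. Thus $\omega(r)\lesssim r^{2/p}$, and~\eqref{eq:master} gives
\[
\dimM\Gamma\leq n+(n-1)\Big(1-\frac2p\Big)=2n-1-\frac{2(n-1)}p .\qedhere
\]
\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

Our examples are shears, which translate each horizontal slice by a rough function of its height. Triangular maps are known to arise as \emph{limits} of optimal maps for increasingly anisotropic quadratic costs~\cite{CGS10}. We arrange for a single strictly convex cost to be infinitely anisotropic along the relevant displacements, so that the shear is exactly optimal.

\subsection{Optimality of shears}

Write $x=(\hat x,x_n)\in\R^{n-1}\times\R$. For a continuous $f\colon\R\to\R^{n-1}$, define the homeomorphism
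\[
T_f(x)=\big(\hat x+f(x_n),\,2x_n\big).
\]
By Fubini's theorem, $T_f$ carries the uniform measure $\mu$ on $[0,1]^n$ to the uniform measure $\nu$ on $T_f([0,1]^n)$. Let $\gamma_f$ be the induced plan.

\begin{lemma}\label{lem:shear}
For every continuous $f\colon\R\to\R^{n-1}$, we have the following.
\begin{enumerate}[label=(\roman*)]
\item\label{item:shear-mass} $\Conc_{\gamma_f}(r)\leq(2r)^{n-1}q_f(r)$ for every $r>0$.
\item\label{item:shear-optimal} Suppose that whenever $v_n\in[-1,2]$,
\begin{equation}\label{eq:calibration}
h(v)\geq v_n^2,\quad\text{with equality if and only if }\hat v=f(v_n).
\end{equation}
Then $\gamma_f$ is the unique optimal plan for $h$ between $\mu$ and $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(x,T_f(x))$ lies in a given set of diameter at most $r$, then $\hat x$ is confined to a cube of side $r$, the height $x_n$ to an interval of length $r$, and $f(x_n)$ to a cube of side $2r$. The last cube is a union of $2^{n-1}$ cubes of side $r$, which proves~\ref{item:shear-mass}.

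For~\ref{item:shear-optimal}, note that $y_n-x_n\in[-1,2]$ on $\spt\mu\times\spt\nu$. On this set,
\[
h(y-x)\geq(y_n-x_n)^2=\tfrac12(y_n-2x_n)^2+\tfrac12y_n^2-x_n^2\geq\tfrac12y_n^2-x_n^2 .
\]
The right-hand side has the same integral under every plan. Equality holds throughout precisely when $y_n=2x_n$ and $\hat y-\hat x=f(x_n)$, that is, when $y=T_f(x)$.
\end{proof}

\subsection{Lower bound for smooth, strictly convex costs}

The next lemma shows that the partial minimizer of a smooth, strictly convex function can be any bounded, uniformly continuous function. That partial minimization loses smoothness is a theme of Kiselman's work on shadows of convex bodies~\cite{Kis86}.

\begin{lemma}\label{lem:smooth}
Let $f\colon\R^l\to\R^d$ be bounded and uniformly continuous. There is a nonnegative $\Psi_f\in C^\infty(\R^d\times\R^l)$ such that $\Psi_f(a,s)=0$ if and only if $a=f(s)$, and such that $\Psi_f(a,s)+|s|^2$ is strictly convex.
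\end{lemma}

\begin{proof}
Let $\chi$ vanish on $(-\infty,1]$ and be $C^\infty$, with $\chi''(t)=\exp(-t-\frac1{t-1})$ for $t>1$. Put $\kappa(a)=\chi(|a|)$. The function $\kappa$ is smooth and convex, has bounded gradient, and vanishes for $|a|\leq1$. For $|a|>1$, it is positive and its Hessian is positive definite.

By mollification, choose smooth $f_j$ with bounded second derivatives and $\sup|f_j-f|\leq2^{-j}$. Define
\[
\psi_j(a,s)=\kappa\big(2^j(a-f_j(s))\big),\qquad j\geq1 .
\]
By the chain rule, the second derivative of $\psi_j$ in a direction $(\alpha,\sigma)$ is the sum of a nonnegative term involving $D^2\kappa$ and the term $-2^j\langle\nabla\kappa,D^2f_j(\sigma,\sigma)\rangle$. It is thus at least $-A_j|\sigma|^2$, for a constant $A_j>0$. Take $\delta_j>0$ so small that
\[
\delta_jA_j\leq2^{-j}\quad\text{and}\quad\delta_j\|\psi_j\|_{C^j(B(0,j))}\leq2^{-j},
\]
and set $\Psi_f=\sum_j\delta_j\psi_j$. This function is smooth and nonnegative.

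If $a=f(s)$, every term vanishes. If $a\neq f(s)$, then $2^j|a-f_j(s)|>1$ for large $j$. Hence $\Psi_f(a,s)>0$, and the Hessian of $\Psi_f$ in the variable $a$ is positive definite there.

Finally, restrict $\Psi_f+|s|^2$ to a line with direction $(\alpha,\sigma)$. If $\sigma\neq0$, its second derivative is at least $|\sigma|^2$. If $\sigma=0$, its second derivative is positive except at one point at most. In both cases the restriction is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Decreasing $\Lambda$ if necessary, assume $\Lambda(r)\leq\log(\e/r)$. Take $f$ from Lemma~\ref{lem:rough}\ref{item:slow} with $d=n-1$, and put
\[
h(v)=v_n^2+\Psi_f(\hat v,v_n),\qquad T=T_f .
\]
By Lemma~\ref{lem:smooth}, $h$ is smooth and strictly convex, and it satisfies~\eqref{eq:calibration}. Claims (i) and (ii) now follow from Lemma~\ref{lem:shear}. By~\eqref{eq:mass} and Theorem~\ref{thm:upper}, $\dim\gamma=2n-1$.

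Suppose that $T$ were approximately differentiable at $x\in[0,1]^n$. Then for some $L$, the set $E=\{x':|T(x')-T(x)|\leq L|x'-x|\}$ would have density one at $x$. For small $r$, we would obtain
\[
r^n\lesssim\mu\big(E\cap B(x,r)\big)\leq\Conc_\gamma\big(2(L+1)r\big)\lesssim r^{2n-1}\log(\e/r),
\]
which is impossible for $n\geq2$.
\end{proof}

\subsection{Lower bound for costs of power type}

Here we build $h$ as a maximum of uniformly convex functions, followed by an infimal convolution. Similar operations are used for smooth convex interpolation in~\cite{THG17}.

\begin{proof}[Proof of Theorem~\ref{thm:power} (lower bound)]
Let $p\geq2(n-1)$ and $\beta=2(n-1)/p$. Take $f$ from Lemma~\ref{lem:rough}\ref{item:holder} with $d=n-1$, so that $f$ is $(2/p)$-H\"older. By Lemma~\ref{lem:shear}\ref{item:shear-mass} and~\eqref{eq:mass}, $\dim\gamma_f\geq2n-1-\beta$. It remains to find $h\in\mathcal H_p$ satisfying~\eqref{eq:calibration}.

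Put $\zeta(s)=(f(s),s/2)$. Since $\zeta$ is $(2/p)$-H\"older on $[-1,2]$, there is $\delta\in(0,1]$ with
\begin{equation}\label{eq:zeta}
\delta|\zeta(s)-\zeta(t)|^p\leq\tfrac12(s-t)^2,\qquad\text{for }s,t\in[-1,2].
\end{equation}
Define the convex functions
\begin{align*}
g(z)&=\max_{s\in[-1,2]}\Big\{2sz_n-\frac{s^2}2+\delta|z-\zeta(s)|^p\Big\},\\
h(v)&=\min_{z\in\R^n}\big\{g(z)+2|v-z|^2\big\}.
\end{align*}

\smallskip\noindent\emph{Verification of~\eqref{eq:calibration}.}
By~\eqref{eq:zeta}, $g(\zeta(t))=t^2/2$ for $t\in[-1,2]$. Fix $v$ with $s=v_n\in[-1,2]$. Completing the square, for every $z$ we have
\[
g(z)+2|v-z|^2\geq s^2+\delta|z-\zeta(s)|^p+2\big|v-z-\tfrac s2e_n\big|^2 .
\]
Hence $h(v)\geq s^2$, and equality forces $v=\zeta(s)+\frac s2e_n=(f(s),s)$. Conversely, for this $v$, the choice $z=\zeta(s)$ gives $h(v)\leq s^2/2+s^2/2$.

\smallskip\noindent\emph{Verification of~\eqref{eq:power-type}.}
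Using the minimizer for $h(w)$ as a competitor for $h(w\pm b)$ gives $\Delta_h(w,b)\leq4|b|^2$.

For the lower bound, recall that $|z+a|^p+|z-a|^p\geq2|z|^p+2|a|^p$ when $p\geq2$. Using the maximizer for $g(z)$ as a competitor for $g(z\pm a)$, we get $\Delta_g(z,a)\geq2\delta|a|^p$. Now write the minimizers for $h(w\pm b)$ as $z\pm a$. By the parallelogram identity,
\[
h(w+b)+h(w-b)\geq2g(z)+4|w-z|^2+2\delta|a|^p+4|b-a|^2 .
\]
The first two terms sum to at least $2h(w)$, and one of $|a|$ and $|b-a|$ is at least $|b|/2$. Thus $\Delta_h(w,b)\geq2\delta(|b|/2)^p$ for $|b|\leq1$, and $h\in\mathcal H_p$.
\end{proof}

\subsection{Lower bound for norms}

\begin{proof}[Proof of Theorem~\ref{thm:monge} (lower bound)]
Write points of $\R^n$ as $(a,w)\in\R^{n-2}\times\R^2$, and let $\theta(s)=(\cos s,\sin s)$. Take $f$ from Lemma~\ref{lem:rough}\ref{item:slow}, with $d=n-2$ and $\Lambda(r)=\log(\e/r)$. The arcs $\pm\theta([0,1])$ are disjoint, so there is an odd, continuous, compactly supported $F\colon\R^2\to\R^{n-2}$ with $F(\theta(s))=f(s)$ on $[0,1]$. By Lemma~\ref{lem:smooth},
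\[
G(a,w)=|w|^2+\tfrac12\big(\Psi_F(a,w)+\Psi_F(-a,-w)\big)
\]
is even, smooth, and strictly convex, with minimum $G(0)=0$. Hence $\{G\leq1\}$ is the unit ball of a strictly convex norm $\|\cdot\|$, smooth away from the origin. By construction,
\begin{equation}\label{eq:norm}
\|(a,w)\|\geq|w|,\qquad\text{and}\qquad\|(f(s),\theta(s))\|=1\ \text{ for }s\in[0,1].
\end{equation}

Let $(\xi,s,t,t')$ be uniform on $[0,1]^{n-2}\times[0,1]\times[1,2]\times[3,4]$, and let $\gamma$ be the joint law of
\[
x=\big(\xi+tf(s),\,t\theta(s)\big),\qquad y=\big(\xi+t'f(s),\,t'\theta(s)\big).
\]
Both marginals have bounded densities. By~\eqref{eq:norm}, the function $\varphi(a,w)=|w|$ is $1$-Lipschitz for $\|\cdot\|$, and $\|y-x\|=t'-t=\varphi(y)-\varphi(x)$ almost surely. Therefore $\gamma$ is optimal.

On $\spt\gamma$, each of $s$, $t$, $t'$, $f(s)$, and $\xi$ is a Lipschitz function of $(x,y)$. Indeed, the first three are polar coordinates of the planar components, and the last two are then recovered from the other components, since $t'-t\geq1$. It follows that
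\[
\Conc_\gamma(r)\lesssim r^{n-2}\cdot r^2\cdot q_f(r)\lesssim r^{2n-1}\log(\e/r),
\]
and so $\dim\gamma=2n-1$.

Finally, suppose that the direction of transport $(f(s),\theta(s))$ were a Lipschitz function of $x$ on a set $E$ with $\mu(E)>0$. Then $\gamma$ would charge a Lipschitz image of $E\times[1,3]$, which has dimension at most $n+1<2n-1$. This is a contradiction.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}[Smooth marginals on the torus]\label{rem:torus}
The target in Theorem~\ref{thm:lower} has a rough boundary, but the phenomenon does not depend on this. With $f$ as in that proof, put $f_0=f(\cdot+\frac12)$ and $h(v)=v_n^2+\Psi_{f_0}(\hat v,v_n)$. Equip $\R^n/\Z^n$ with the cost $\min_{k\in\Z^n}h(y-x+k)$. Let $\Theta(t)=\cos(2\pi t)/(8\pi^2)$, so that $|\Theta''|\leq\frac12$, and define
\[
T(x)=\big(\hat x+f_0(\Theta'(x_n)),\ x_n+\Theta'(x_n)\big).
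\]
This map carries the uniform measure on the torus to a measure with a smooth, positive density depending only on $y_n$.

The function $\psi(\tau)=\min_t\{(\tau-t)^2+2\Theta(t)\}$ is $1$-periodic, and the minimum is attained precisely when $\tau=t+\Theta'(t)$. Hence
\[
h(y-x)\geq\psi(y_n)-2\Theta(x_n),\qquad\text{for }x,y\in\R^n,
\]
with equality if and only if $y=T(x)$. As the right-hand side is periodic, $T$ induces the unique optimal plan on the torus. Away from the two heights where $\Theta''=0$, the substitution $s=\frac12+\Theta'(x_n)$ is locally bi-Lipschitz. The estimate of Lemma~\ref{lem:shear}\ref{item:shear-mass} therefore holds locally, up to a constant, and the plan again has dimension $2n-1$.
\end{remark}

\begin{remark}[Analytic costs]\label{rem:analytic}
If $h$ is real analytic and strictly convex and $\mu$ is absolutely continuous, then the optimal plan is $n$-rectifiable. Indeed, the optimal map has the form $T(x)=x+(\nabla h)^{-1}(-\nabla\varphi(x))$ with $\varphi$ locally semiconcave~\cite{GanMcC96}. By Alexandrov's theorem, $\nabla\varphi$ is Lipschitz on each of countably many sets that cover almost every point. On the image of a closed ball, $(\nabla h)^{-1}$ is globally subanalytic. By $C^1$ cell decomposition~\cite[Section~4]{vdDMil96}, its domain is a finite union of $C^1$ manifolds, on each of which it is $C^1$. Thus it too is Lipschitz on countably many pieces, and the same follows for $T$ outside a null set.
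\end{remark}

\begin{remark}[$L^\infty$ transport]
The covering bound of Theorem~\ref{thm:upper} also holds if, for some norm, all pairs of points of $\Gamma$ satisfy
\[
\max\{\|y-x\|,\|y'-x'\|\}\leq\max\{\|y-x'\|,\|y'-x\|\}.
\]
This includes the supports of the infinitely cyclically monotone plans of~\cite{CDJ08}. Only the last step of Lemma~\ref{lem:cross} changes. Choose $i$ so that one of $v_i^\pm$ maximizes the norm over $K$. The inequality above shows that the maximum is also attained at one of the interior points $w_i\pm b$. The norm is then constant on $K$, which is absurd.
\end{remark}

For costs $c(x,y)$ that are not translation invariant, the usual substitute for strict convexity is the \emph{twist condition}: the map $y\mapsto\nabla_xc(x,y)$ is injective for each $x$. In~\cite{MPW12}, nondegeneracy is described as a linearized form of this condition. One might hope that twist alone gives a bound like Theorem~\ref{thm:upper}. It does not.

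\begin{theorem}[Twisted costs allow full dimension]\label{thm:twist}
There is a cost $c\in C^\infty(\R^n\times\R^n)$ for which all the maps $y\mapsto\nabla_xc(x,y)$ and $x\mapsto\nabla_yc(x,y)$ are injective, and there are uniform measures on two compact sets whose unique optimal plan $\gamma$ satisfies $\dim\gamma=2n$.
\end{theorem}

\begin{proof}
Take $f\colon\R\to\R^{n-1}$ and $g\colon\R\to\R$ from Lemma~\ref{lem:rough}\ref{item:slow}, with $\Lambda(r)=\log(\e/r)$. Define
\[
c(x,y)=\Psi_f(\hat y-\hat x,\,x_n)+\Psi_g(y_n-x_n,\,y_1).
\]
Both $\Psi_f$ and $\Psi_g$ are strictly convex in their first argument, so their gradients in that argument are injective. For fixed $x$, the vector $\nabla_{\hat x}c$ therefore determines $\hat y$, after which $\partial_{x_n}c$ determines $y_n$. For fixed $y$, the number $\partial_{y_n}c$ determines $x_n$, after which $\nabla_{\hat y}c$ determines $\hat x$.

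Let $(\eta,s)$ be uniform on $[0,1]^{n-1}\times[0,1]$, and let $\gamma$ be the joint law of
\[
x=\big(\eta-f(s),\,s\big),\qquad y=\big(\eta,\,s+g(\eta_1)\big).
\]
Both formulas define volume-preserving homeomorphisms, so the marginals are uniform on compact sets. The cost is nonnegative, and its zero set is the graph of a map and contains $\spt\gamma$. Hence $\gamma$ is the unique optimal plan.

Each of $s$, $f(s)$, $\eta$, and $g(\eta_1)$ is a linear function of $(x,y)$. By independence,
\[
\Conc_\gamma(r)\lesssim q_f(r)\,q_g(r)\,r^{n-2}\lesssim r^{2n}\log^2(\e/r),
\]
and~\eqref{eq:mass} completes the proof.
\end{proof}

\end{document}
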